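# Directed Polymatroid Steiner Tree in Planar Graphs without Tree Embeddings

Claude

*Autonomous unpublished manuscript*

**Abstract.** An instance of Directed Polymatroid Steiner Tree (DPST) consists of an edge-weighted digraph $G=(V,E)$, a root $r$, and a polymatroid $f$ on $V$. One seeks a cheapest out-tree from $r$ whose vertices attain the full value $k=f(V)$. For planar digraphs with $n$ vertices and $N$ terminals, Chekuri, Jain, Kulkarni, Zheng and Zhu [CJKZZ24] gave an $O\big(\frac{\log^{1+\epsilon}n\,\log k\,\log N}{\epsilon\log\log n}\big)$-approximation, and an $O(\log k\log^2N)$-approximation for the group and covering special cases. Their proof embeds the graph into a tree and applies a different tree algorithm to each problem. We give a short direct proof.

- We add one test to the separator recursion of Friggstad and Mousavi [FM23] and analyze it by a single induction. The proof uses no tree embedding, linear program, or earlier approximation algorithm.
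- The algorithm has ratio $O(\log k\log^2N)$ for every polymatroid. It therefore handles all three problems at once, and improves the bound for DPST.

## 1 Introduction

This paper concerns rooted covering problems in planar digraphs. In each of them we are given a digraph $G=(V,E)$, edge costs $c\ge 0$, and a root $r$. An *$r$-tree* is an out-tree rooted at $r$, and we want a cheapest $r$-tree that meets a covering condition.

**Directed Group Steiner Tree (DGST):** The tree must meet each of the given groups $g_1,\dots,g_q\subseteq V\setminus\{r\}$. When all groups are singletons, this is Directed Steiner Tree (DST).

**Directed Covering Steiner Tree (DCST):** The tree must contain at least $b_i$ vertices of $g_i$, for given integers $1\le b_i\le |g_i|$.

**Directed Polymatroid Steiner Tree (DPST):** We have a value oracle for a *polymatroid*, that is, a monotone submodular function $f:2^V\to\mathbb Z_{\ge0}$ with $f(\emptyset)=0$. The vertex set of the tree must have value $f(V)$.

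Friggstad and Mousavi [FM23] found a logarithmic approximation for planar DST. Chekuri et al. [CJKZZ24] turned their recursion into a tree embedding and deduced poly-logarithmic approximations for the three problems above. The problems remain hard on trees [HK03], so much of the work in that proof is done by the tree algorithms it invokes. This suggests a question.

- *Can the separator recursion solve the polymatroid problem by itself?*

### 1.1 Results

We show that it can. Let $n=|V|$ and $k=f(V)$. The *terminals* are $S=\{v: f(\{v\})>0\}$, and $N=|S|$. Logarithms have base 2 and are read as at least 1 inside $O(\cdot)$.

**Theorem 1.1.** *DPST in planar digraphs has a deterministic polynomial-time $O(\log k\log^2N)$-approximation algorithm.*

The main theorem of [CJKZZ24] follows immediately.

**Corollary 1.2.** *In planar digraphs, for every fixed $\epsilon>0$, DPST can be approximated in polynomial time within $O\big(\frac{\log^{1+\epsilon}n\,\log k\,\log N}{\epsilon\log\log n}\big)$. DGST and DCST can be approximated within $O(\log k\log^2N)$, where $N=|\bigcup_i g_i|$ and $k$ is the total requirement.*

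The argument also covers several roots and node weights (Section 4). We do not revisit the two results of [CJKZZ24] that are specific to DST, namely the integrality gap bound and the $O(\log^2k)$ ratio for several roots.

### 1.2 Overview of Ideas

Planarity is used only through the following classical fact. Appendix A includes a proof for completeness.

**Lemma 1.3** ([LT79, Tho04]). *Let $K$ be an undirected planar graph with a spanning tree $T$ rooted at $r$, and let $X\subseteq V(K)$. In polynomial time one can find three paths of $T$ starting at $r$ such that, once their vertices are deleted, every component of $K$ contains at most $|X|/2$ vertices of $X$.*

The recursion of [FM23] carries a budget $\gamma$ and has two branches. One halves $\gamma$. The other buys three shortest paths of cost at most $\gamma$ each, contracts them into the root, and recurses on the components. For DST every terminal is needed, so one takes the cheaper branch. For DPST one must also decide how much value to collect from each component, and the value of a component depends on what is collected elsewhere.

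We make these decisions with a price $\lambda$ per unit of value. We run both branches, one after the other, adding to a common solution. When the separator branch finishes, we apply the following rule.

> If the value gained in the whole branch is worth less than $\gamma$, undo the branch.

The gain is compared only with the budget for the separator just bought. Costs incurred deeper in the recursion are ignored, because they have passed their own tests. The rule has two consequences.

- If a branch is kept, its gain pays for its separator up to a factor of 3. Each unit of value is charged by $O(\log N)$ nested separators.
- If a branch is undone, the value lost is worth less than $\gamma$. At the right budget, $\gamma$ is less than twice what the optimum spends in this part of the graph. Each edge of the optimum is charged $O(\log N)$ times.

One pass therefore spends $O(\lambda\log N)$ per unit of value gained, and leaves $O(\mathrm{OPT}\log N/\lambda)$ units uncovered. Repeating the pass with doubling prices proves the theorem.

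### 1.3 More on related work

**Algorithms on trees:** Garg, Konjevod and Ravi [GKR00] gave the first poly-logarithmic approximation for Group Steiner Tree. The proof in [CJKZZ24] uses the LP rounding of Zosin and Khuller [ZK02] for DGST. For DCST it uses a further LP, rounded iteratively, to avoid counting several copies of one terminal. For DPST it uses the algorithm of Calinescu and Zelikovsky [CZ05]. That algorithm builds on the height reduction, degree reduction and recursive greedy search of Chekuri, Even and Kortsarz [CEK06], and it is the source of the $\log^\epsilon n$ factor. Lemma 2.3 below replaces all three algorithms, together with the projections to and from the tree.

**Planar digraphs:** Shortest path separators have since been applied to length-constrained network design [CJ26, HHJK26]. The polymatroid extension outlined in [CJ26] again goes through a tree embedding. We know of no earlier proof of Corollary 1.2 that avoids one.

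**Sources of the ingredients:** The splitting step, the halving of the budget, and the charging of budgets to the optimum come from [FM23]. The insight that this recursion, with both branches retained, can serve polymatroid objectives is from [CJKZZ24]. Evaluating each recursive call relative to the output of the earlier ones is standard in recursive greedy algorithms [CP05, CZ05]. The outer loop is greedy submodular covering [Wol82] with geometric thresholds, as in [BV14]. The undo rule resembles strong pruning for prize-collecting Steiner tree [JMP00], which compares the additive prize of a subtree with its entire cost. Our contribution is the weaker test above and its analysis for submodular values.

### 1.4 Preliminaries

We assume that the instance is feasible, write $\mathrm{OPT}$ for its optimal cost, and delete the edges entering $r$. We identify an $r$-tree with its edge set.

**Costs.** By standard scaling we may assume, at the loss of a factor of 2, that

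$$c(e)\ge1\ \text{ for all } e\in E,\qquad 1\le \mathrm{OPT}\le 2n^2. \tag{1}$$

To see this, compute the least $D\ge 0$ such that the vertices within distance $D$ of $r$ have value $k$. Then $D\le\mathrm{OPT}\le nD$. If $D=0$, a shortest path tree on these vertices is optimal. Otherwise use the costs $c'(e)=1+n\,c(e)/D$. Their optimum satisfies

$$1\le \mathrm{OPT}'\le n+n\,\mathrm{OPT}/D\le 2n\,\mathrm{OPT}/D\le2n^2 .$$

A tree $T$ with $c'(T)\le\alpha\,\mathrm{OPT}'$ then has $c(T)\le (D/n)\,c'(T)\le2\alpha\,\mathrm{OPT}$.

**Values of edge sets.** For $A\subseteq E$, let $V(A)$ consist of $r$ and the heads of the edges of $A$. Call $A$ *rooted* if every vertex of $V(A)$ is reachable from $r$ using edges of $A$. A rooted set contains an $r$-tree spanning $V(A)$. Write $f(A)=f(V(A))$ and $f(X\mid A)=f(A\cup X)-f(A)$. For edge sets $X,Y$ and $A\subseteq B$, monotonicity and submodularity give

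$$f(X\cup Y\mid A)\le f(X\mid A)+f(Y\mid A),\qquad f(X\mid B)\le f(X\mid A). \tag{2}$$

Since $f(A\cup X)\le f(B\cup X)$, we also have

$$f(X\mid A)\le f(X\mid B)+f(B)-f(A). \tag{3}$$

**Pieces.** Let $R,U\subseteq V$ be disjoint, with $r\in R$ and $G[R]$ weakly connected. The *piece* $H=(R,U)$ is the digraph obtained from $G[R\cup U]$ by contracting $R$ into $r$ and deleting the edges that then enter $r$. It is a minor of $G$, so it is planar. Its edges, including parallel ones, keep their identities and costs from $G$. Its terminals are $S\cap U$. The graph $G$ itself is the piece $(\{r\},V\setminus\{r\})$.

## 2 A Recursion with Undoing for Directed Planar Graphs

We first record the splitting step of [FM23], called PruneAndSeparate in [CJKZZ24].

**Lemma 2.1.** *Given a piece $H=(R,U)$ and $\gamma>0$, one can compute in polynomial time an $r$-tree $P$ of $H$ and pieces $H_i=(R\cup V(P),U_i)$, $1\le i\le\ell$, where the $U_i$ are disjoint nonempty subsets of $U$, such that:*

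*(a) $c(P)\le3\gamma$, and each $H_i$ has at most half of the terminals of $H$;*

*(b) every $r$-tree $O$ of $H$ with $c(O)\le\gamma$ can be partitioned into $O_0,O_1,\dots,O_\ell$, where $V(O_0)\subseteq V(P)$ and $O_i$ is a (possibly empty) $r$-tree of $H_i$ for $i\ge1$.*

*Proof.* Let $K$ be the subgraph of $H$ induced by the vertices at distance at most $\gamma$ from $r$. Let $T$ be a shortest path out-tree spanning $K$. Apply Lemma 1.3 to $K$ and $T$, ignoring directions, with $X$ the set of terminals of $H$ in $K$. Let $P$ be the union of the three paths, and let $U_1,\dots,U_\ell$ be the vertex sets of the weak components of $K-V(P)$. This gives (a).

For (b), note that $O$ lies in $K$. Put an edge of $O$ in $O_0$ if its head is in $V(P)$, and in $O_i$ if its head is in $U_i$. Walking backwards along $O$ from a vertex of $U_i$, we stay in $U_i$ until we meet $V(P)$, which is contracted into the root of $H_i$. Hence $O_i$ is an $r$-tree of $H_i$. ∎

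Fix a price $\lambda>0$. Algorithm 1 takes a piece, a budget, and the set $A$ of edges chosen so far. It returns a superset of $A$.

> **Algorithm 1.** $\mathrm{Grow}_\lambda(H,\gamma,A)$
>
> 1. If $\gamma<1$ or $H$ has no terminal, return $A$.
> 2. $A'\gets \mathrm{Grow}_\lambda(H,\gamma/2,A)$.
> 3. Compute $P,H_1,\dots,H_\ell$ by applying Lemma 2.1 to $H$ and $\gamma$. Set $B_0\gets A'\cup P$.
> 4. For $i=1,\dots,\ell$, set $B_i\gets \mathrm{Grow}_\lambda(H_i,\gamma,B_{i-1})$.
> 5. Let $B=B_\ell$. If $\lambda\,(f(B)-f(A'))\ge\gamma$, return $B$. Otherwise return $A'$.

**Lemma 2.2.** *Let $\gamma=2^j$ for an integer $j\ge0$, and let $A$ be rooted. Then $\mathrm{Grow}_\lambda(G,\gamma,A)$ makes $O(nN^2\gamma)$ calls in total and returns a rooted set.*

*Proof.* Consider the calls that get past line 1. Label each with the binary word recording whether each step leading to it was taken in line 2 or in line 4. There are at most $j$ steps of the first kind and at most $\log N$ of the second, so at most $2N\gamma$ words occur. Two calls with the same word diverged at some line 4, so their terminal sets are disjoint. These sets are nonempty, so each word labels at most $N$ calls. Each such call directly makes at most $n$ others, which proves the bound.

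Next we show by induction that a call on a piece $(R,U)$ returns a rooted set whenever $A$ is rooted and $R\subseteq V(A)$. This is clear in line 1. Otherwise $A'$ is rooted by induction. The paths of $P$ start in $R$, so $B_0$ is rooted, and $R\cup V(P)\subseteq V(B_0)$. By induction again, $B_1,\dots,B_\ell$ are rooted. ∎

The next lemma is the core of the proof. It says that the algorithm pays little for the value it gains, and that no cheap tree can add much value afterwards.

**Lemma 2.3.** *Let $H$ have fewer than $2^h$ terminals, for an integer $h\ge0$, and let $Z=\mathrm{Grow}_\lambda(H,\gamma,A)$. Then:*

1. ***Cost:*** $c(Z)-c(A)\le 3h\lambda\,(f(Z)-f(A))$.
2. ***Coverage:*** *$\lambda f(O\mid Z)\le 2h\,c(O)$ for every $r$-tree $O$ of $H$ with $c(O)\le\gamma$.*

*Proof.* We use induction on the recursion. Suppose the call returns in line 1. Then $Z=A$, and the cost bound is trivial. If $\gamma<1$ then $O$ is empty by (1), and otherwise no edge of $O$ has a terminal as its head. In both cases $f(O\mid Z)=0$.

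Now suppose the call gets past line 1, so $h\ge1$. The induction hypothesis holds with $h$ for the call in line 2. By Lemma 2.1(a), it holds with $h-1$ for the calls in line 4. Let $\Delta=\lambda\,(f(B)-f(A'))$ be the quantity tested in line 5.

**Cost:** By induction, $c(A')-c(A)\le3h\lambda\,(f(A')-f(A))$. This settles the case where $A'$ is returned. If $B$ is returned, then $\gamma\le\Delta$, and

$$c(B)-c(A')\ \le\ c(P)+\sum_{i=1}^{\ell}3(h-1)\lambda\,\big(f(B_i)-f(B_{i-1})\big)\ \le\ 3\gamma+3(h-1)\Delta\ \le\ 3h\Delta .$$

Adding the two inequalities gives the claim.

**Coverage:** If $c(O)\le\gamma/2$, the claim follows from the hypothesis for line 2, by (2) and $A'\subseteq Z$. So assume $\gamma<2c(O)$, and partition $O$ as in Lemma 2.1(b). We have $f(O_0\mid B)=0$ because $P\subseteq B$. For $i\ge1$ we have $c(O_i)\le\gamma$ and $B_i\subseteq B$. By (2) and the hypothesis for line 4,

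$$\lambda f(O\mid B)\ \le\ \sum_{i=1}^{\ell}\lambda f(O_i\mid B_i)\ \le\ \sum_{i=1}^{\ell}2(h-1)\,c(O_i)\ \le\ 2(h-1)\,c(O).$$

This settles the case where $B$ is returned. If $A'$ is returned, then $\Delta<\gamma<2c(O)$, and (3) gives

$$\lambda f(O\mid A')\ \le\ \lambda f(O\mid B)+\Delta\ \le\ 2h\,c(O). \qquad ∎$$

## 3 Group, Covering, and Polymatroid Directed Steiner Tree

Let $\Gamma$ be the least power of two that is at least $2n^2$. The full algorithm doubles the price until everything is covered.

> **Algorithm 2.**
>
> 1. $A\gets\emptyset$ and $\lambda\gets1/k$.
> 2. While $f(A)<k$: set $A\gets\mathrm{Grow}_\lambda(G,\Gamma,A)$, and then $\lambda\gets2\lambda$.
> 3. Return an $r$-tree in $A$ that spans $V(A)$.

*Proof of Theorem 1.1.* Let $h=\lfloor\log N\rfloor+1$ and $L=4h\,\mathrm{OPT}$. An optimal tree $O$ has $c(O)\le\Gamma$ by (1), and $f(O\mid A)=k-f(A)$ for every $A$. By the coverage bound, the round with price $\lambda$ ends with $k-f(A)\le L/(2\lambda)$. Since the price doubles between rounds, a round with price $\lambda$ begins with

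$$1\ \le\ k-f(A)\ \le\ \min\{k,\ L/\lambda\}. \tag{4}$$

This also holds in the first round, where $L/\lambda=Lk\ge k$.

By (4), every round has $\lambda\le L$, so there are $O(\log(kn))$ rounds. By Lemma 2.2, each round takes polynomial time and keeps $A$ rooted. The algorithm therefore returns a feasible tree in polynomial time.

By (4) and the cost bound, the round with price $\lambda$ spends at most $3h\min\{\lambda k,L\}$. The rounds with $\lambda\le L/k$ spend at most $6hL$ in total, since their bounds form a geometric series. At most $\lceil\log k\rceil$ rounds have $L/k<\lambda\le L$, and each spends at most $3hL$. Hence

$$c(A)\ \le\ 3hL\,(2+\lceil\log k\rceil)\ =\ 12h^2\,(2+\lceil\log k\rceil)\,\mathrm{OPT}.$$

The reduction to (1) loses a further factor of 2. ∎

*Proof of Corollary 1.2.* DCST is DPST for the polymatroid $f(X)=\sum_i\min\{b_i,|X\cap g_i|\}$, which has $S=\bigcup_ig_i$ and $k=\sum_ib_i$. DGST is the case where every $b_i=1$. Theorem 1.1 gives the stated ratio for both.

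For DPST, we have $\log^\epsilon n=2^{\epsilon\log\log n}\ge\epsilon\log\log n$. Thus $\log N\le\log n\le\frac{\log^{1+\epsilon}n}{\epsilon\log\log n}$, and the ratio in Theorem 1.1 is within the stated bound. ∎

## 4 Multi-Rooted Problems

In the multi-rooted version of DPST, the vertices reachable from a given set of roots must together have value $k$.

**Corollary 4.1.** *Theorem 1.1 also holds for multi-rooted DPST, and hence for multi-rooted DGST and DCST.*

*Proof.* Delete the edges entering any root, and include all roots in $V(A)$ when evaluating $f$. In the definitions of $D$ and of a rooted set, allow paths to start at any root. In each round of Algorithm 2, call Grow once for each root in turn, at the same price, passing $A$ from one call to the next.

The cost bounds of these calls add up. An optimal solution can be taken to be a disjoint union of out-trees, one per root. Apply the coverage bound to each tree and sum using (2). This gives $\lambda(k-f(A))\le2h\,\mathrm{OPT}$ at the end of the round, and the rest of the proof is unchanged. ∎

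**Remark 4.2.** To handle node weights, add the weight of each vertex to the cost of every edge entering it. The graph does not change, and an out-tree pays exactly once for each of its non-root vertices.

## A Proof of Lemma 1.3 (Three-Path Separators)

This is the usual fundamental cycle argument [LT79, Tho04]. If $K$ has at most three vertices, take the tree paths to all of them. Otherwise make $K$ simple while keeping $T$, embed it in the plane, and add edges until it is a triangulation. Adding edges can only merge components, so it suffices to treat this graph.

By planar duality, the duals of the edges outside $T$ form a spanning tree $T^*$ on the faces. Assign each vertex of $X$ to one incident face. Let the face $F$ be a weighted centroid of $T^*$, so that each component of $T^*-F$ is assigned at most $|X|/2$ vertices. Take the paths of $T$ from $r$ to the three corners of $F$, and let $W$ be their vertex set. All of this takes polynomial time.

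Let $C$ be a component of $K-W$, and choose a face incident with a vertex of $C$. This face is not $F$, whose corners lie in $W$. It therefore belongs to a component $Q$ of $T^*-F$, which is joined to $F$ by the dual of a side $e$ of $F$.

The cycle in $T+e$ has all its vertices in $W$. The only edge of $T^*$ crossing it is the dual of $e$, so $Q$ is exactly the set of faces on one side of the cycle. Since $C$ is connected and avoids the cycle, it lies strictly on that side. Every vertex of $X\cap C$ is thus assigned to a face of $Q$, and so $|X\cap C|\le|X|/2$. ∎
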